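# Approximation schemes for Gaussian process sensor placement via banded covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choosing the $m$ most informative of $n$ candidate locations for observing a Gaussian process is NP-hard, and the standard guarantee is the factor $1-1/e$ of the greedy algorithm. We show that this factor is no barrier for stationary processes in fixed dimension. For every kernel with a spectral density and every fixed noise level, a deterministic polynomial time algorithm attains a fraction $1-\varepsilon$ of the maximal information gain, for arbitrary candidate sets, budgets and lengthscales. It bands the covariance matrix and lets the observation noise absorb the discarded entries. For Matérn kernels, we extend the scheme to arbitrarily small noise. We also give a scheme for the non-submodular variance reduction criterion and approximate the mutual information criterion up to an error $\varepsilon m$. Unless P = NP, the time needed for the information gain cannot be polynomial in $1/\varepsilon$ even in the plane, and no scheme exists in unbounded dimension.

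## 1 Introduction

Gaussian processes (GPs) are the usual model for a function that can only be measured at a few places, as in environmental monitoring, computer experiments and Bayesian optimization. Their posterior covariance does not depend on the observed values. A set of measurement locations can therefore be assessed before any data are collected, and choosing it becomes a combinatorial optimization problem.

We consider candidate locations $x_v\in\mathbb R^d$, $v\in V=\{1,\dots,n\}$, not necessarily distinct, at which one may observe
$$Y_v=W(x_v)+\zeta_v,\qquad \zeta_v\sim\mathcal N(0,\sigma^2)\text{ i.i.d.}\tag{1.1}$$
Here $W$ is a centered GP, independent of the noise, with covariance kernel
$$k(x,x')=\kappa\Big(\frac{x-x'}{\tau}\Big),\qquad \kappa(x)=\int e^{i\langle\omega,x\rangle}s(\omega)\,d\omega,\tag{1.2}$$
where $s$ is an even probability density. Let $K=(k(x_v,x_{v'}))_{v,v'\in V}$ and $N=I+\sigma^{-2}K$, and let $k_A$ be the posterior covariance function given $Y_A=(Y_v)_{v\in A}$. The task is to choose $A\subset V$ with $|A|\le m$ maximizing one of
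$$F(A)=\log\det N_A,\qquad R(A)=\sum_j w_j\big(1-k_A(u_j,u_j)\big),\qquad \mathrm{MI}(A)=F(A)+F(V\setminus A)-F(V).\tag{1.3}$$
The first criterion is twice the information that $Y_A$ carries about $W$. Maximizing it is the maximum entropy sampling problem [SW87], and its maximum governs the regret of GP bandit algorithms [SKKS10]. The second is the reduction in variance at given targets $u_j\in\mathbb R^d$ with weights $w_j\ge0$. The third, used in [KSG08], is twice the mutual information between $Y_A$ and $Y_{V\setminus A}$.

For general covariance matrices these problems are NP-hard [KLQ95, KSG08, DK08]. The main guarantees are as follows.

- Since $F$ is monotone and submodular, the greedy algorithm attains a fraction $1-1/e$ of its maximum [NWF78]. The fraction improves under a curvature condition [SVW17].
- The determinant can be approximated within $e^{m+o(m)}$ [Nik15], but not within $c^m$ for some $c>1$ [DEFM15]. Exchange algorithms and convex relaxations are analyzed in [MSTX19, LX24].
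- For $\mathrm{MI}$, the greedy algorithm attains $(1-1/e)(\mathrm{OPT}-\varepsilon m)$ if the candidates are sufficiently dense [KSG08].
- The function $R$ is not submodular. The greedy algorithm attains a fraction $1-e^{-\gamma}$, where $\gamma$ is the submodularity ratio [DK11].

Exact algorithms and approximation schemes are known for essentially one-dimensional structures. These include constant bandwidth, trees and the exponential kernel on a line [DK08], Markov fields of bounded treewidth [MS12], and tridiagonal matrices [AL23]. The hardness proofs do not use the kernels of spatial statistics. Whether the optimum can be approached arbitrarily closely for these kernels has, to our knowledge, remained open in every dimension $d\ge2$.

We answer this question using an idea of Kassi, Stankewitz and Szabó [KSS26], who study estimation from a given random design. They delete the entries of $K$ that belong to distant points and regard the deleted part as a perturbation of the noise covariance. This gives a Kullback-Leibler bound when the perturbation is small compared to $\sigma^2$ in operator norm. In design problems that condition can fail at any fixed radius, since the optimizer may select large clusters. We prove two substitutes that hold for every design, with a radius independent of $n$ and $m$.

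After banding, the problem splits into independent boxes by the shifting technique of [HM85, Bak94]. Spatial decompositions were applied to sensor placement in [KGGK06] under an assumed locality property, and [KSG08] truncates kernel entries to accelerate the greedy algorithm. Neither gives a ratio tending to one.

**Organization.** Section 2 describes the algorithms. Section 3 contains the results for general kernels. Section 4 treats the squared exponential and Matérn kernels and gives the lower bounds, and Section 5 discusses the limitations. All proofs are in the Appendices.

**Notations.** We write $J^*=\max_{|A|\le m}J(A)$ for a criterion $J$, where $1\le m\le n$, and $F(A\mid B)=F(A\cup B)-F(B)$. The sets $A\cup\{v\}$ and $A\setminus\{v\}$ are written $A+v$ and $A-v$. The principal submatrix of $P$ indexed by $A$ is $P_A$, the Loewner order is $\preceq$, and the trace norm is $\|\cdot\|_*$. Rescaling the locations, we assume $\tau=1$ except in the lower bounds. In the upper bounds, arithmetic operations, rounding and evaluations of $\kappa$ and of elementary functions have unit cost.

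## 2 Algorithms

A partition $A=A_1\cup\dots\cup A_g$ is called *$r$-separated* if $\|x_v-x_{v'}\|_\infty\ge r$ whenever $v$ and $v'$ lie in different groups. We then denote by $\widehat P_A$ the block diagonal matrix obtained from $P_A$ by deleting all entries between different groups. Replacing $N_A$ by $\widehat N_A$ turns $F(A)$ into $\sum_iF(A_i)$, and the groups can be optimized separately.

The **banded search** for a criterion $J$ has parameters $\eta,r>0$ and integers $b\ge1$, $q\ge2$.

1. *Thinning.* Divide $\mathbb R^d$ into half-open cubes of side $\eta$. In each cube keep $b$ candidates, or all of them if there are fewer.
2. *Shifting.* For $t\in\{0,\dots,q-1\}^d$, let $V^t$ consist of the kept candidates with $\lfloor x_{v,j}/r\rfloor\not\equiv t_j \pmod q$ for all coordinates $j$. These lie in boxes of side $(q-1)r$, separated by gaps of width $r$.
3. *Optimization.* For every box and every cardinality, find the best subset by exhaustive search. Distribute the budget by dynamic programming, so as to maximize $\sum_{\text{boxes}}J(A\cap\text{box})$ over $A\subset V^t$ with $|A|\le m$. Return the set with the largest such sum over all $t$.

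A box contains at most $b(qr/\eta+2)^d$ kept candidates. For fixed parameters, the search therefore needs $O(n)$ evaluations of $J$ and $O(n^2)$ further operations.

The banded search makes a small error per sensor. This is not enough when the budget is so large that each sensor contributes little. In that regime we use the classical **exchange search** [Fed72] with size $m$ and tolerance $\varepsilon$. It starts from a set of size $m$ and swaps a selected for an unselected candidate as long as some swap multiplies $J$ by more than $1+\varepsilon/m$.

## 3 Main results

We first bound the effect of banding uniformly over all designs. The Matérn kernel with smoothness $\nu>0$ is parametrized by $s(\omega)=c_\nu(1+\|\omega\|^2)^{-p}$, where $p=\nu+d/2$.

**Theorem 3.1** (Banding bound). *Let $A\subset V$ have an $r$-separated partition.*

*(i) There is a function $\beta$, depending only on $\kappa$, with $\beta(r)\to0$ as $r\to\infty$, such that*
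$$0\le\log\det\widehat N_A-\log\det N_A\le\beta(r)\,|A|/\sigma^2.$$

*(ii) For the Matérn kernel there is a function $\lambda\geq 1$, depending only on $\nu$ and $d$, with $\lambda(r)\to1$ as $r\to\infty$, such that*
$$\lambda(r)^{-1}\widehat P_A\preceq P_A\preceq\lambda(r)\widehat P_A.$$
*Here $P$ may be $N$, $N^{-1}$, or the Schur complement of $N_B$ in $N$ for any $B\subset V\setminus A$.*

The difference in (i) is twice the Kullback-Leibler divergence between the law of $Y_A$ and its banded approximation. No rate of decay of $\kappa$ is required. Part (ii) is a relative bound that survives conditioning on arbitrary further observations. The theorem is proven in Appendix A, together with the following consequence.

**Theorem 3.2** (Approximation scheme for the information gain). *Fix $d$, a kernel $\kappa$ as in (1.2), $\sigma_0>0$ and $\varepsilon\in(0,1)$. There is a deterministic algorithm that, for all candidate locations, budgets $m$, lengthscales $\tau$ and noise levels $\sigma\ge\sigma_0$, returns a set $A$ of size $m$ with*
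$$F(A)\ge\max\{(1-\varepsilon)F^*,\;F^*-\varepsilon m\}.$$
*Its running time is at most $Cn^c$, where $C=C(d,\kappa,\sigma_0,\varepsilon)$ and $c$ is an absolute constant.*

The first bound replaces $1-1/e$ by $1-\varepsilon$. The second says that $\det(K_A+\sigma^2I)$ is within a factor $e^{\varepsilon m}$ of its maximum over sets of size $m$, compared to $e^{m+o(m)}$ in [Nik15]. The theorem includes long-range dependent kernels such as $(1+\|x\|^2)^{-a}$ for every $a>0$, since these are scale mixtures of Gaussian kernels.

## 4 Examples

The results of this section are proven in Appendix B.

### 4.1 The squared exponential kernel

For $\kappa(x)=\exp(-\|x\|^2)$, the constant in Theorem 3.2 can be made explicit.

**Proposition 4.1** (Result for the squared exponential kernel). *For $\sigma_0\le1$, Theorem 3.2 holds with $C=\exp\{(2/(\varepsilon\sigma_0))^{c_d}\}$, where $c_d$ depends only on $d$.*

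Neither the superpolynomial dependence on $1/\varepsilon$ nor the restriction to fixed dimension can be avoided.

**Proposition 4.2** (Lower bounds). *Fix $\sigma>0$ and the squared exponential or a Matérn kernel, and assume $\mathrm P\ne\mathrm{NP}$.*

*(i) For $d=2$, no algorithm guarantees $F(A)\ge(1-\varepsilon)F^*$ in time polynomial in the input length and $1/\varepsilon$.*

*(ii) If $d$ is part of the input, there is an $\varepsilon_0>0$ such that no polynomial time algorithm guarantees $F(A)\ge(1-\varepsilon_0)F^*$.*

For these kernels and every fixed $d\ge2$, maximizing the information gain is thus NP-hard and has a polynomial time approximation scheme, but no fully polynomial one.

### 4.2 The Matérn kernel

When $\sigma$ is small, correlations matter over distances far larger than the spacing of the sensors. For Matérn kernels, a small fraction of the budget suffices to remove this effect.

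**Proposition 4.3** (Result for all noise levels). *Fix $d$, $\nu$ and $\varepsilon\in(0,1)$. For the Matérn kernel, a deterministic algorithm returns a set $A$ of size $m$ with $F(A)\ge(1-\varepsilon)F^*$ for all locations, $m$, $\tau$ and $\sigma>0$. Its running time is at most $C(n+\log(1+1/\sigma))^c$, where $C=C(d,\nu,\varepsilon)$ and $c$ is absolute.*

Theorem 3.1(ii) also gives access to the other two criteria.

**Proposition 4.4** (Result for variance reduction). *Fix $d$, $\nu$, $\sigma_0>0$ and $\varepsilon\in(0,1)$. For the Matérn kernel, a deterministic polynomial time algorithm returns $A$ with $|A|\le m$ and $R(A)\ge(1-\varepsilon)R^*$. This holds for all locations, targets, weights, $m$, $\tau$ and $\sigma\ge\sigma_0$. The degree of the polynomial depends on the fixed parameters.*

**Proposition 4.5** (Result for mutual information). *In the setting of Proposition 4.4, a deterministic algorithm returns $A$ with $|A|\le m$ and $\mathrm{MI}(A)\ge\mathrm{MI}^*-\varepsilon m$. Its running time is at most $Cn^c$, where $C=C(d,\nu,\sigma_0,\varepsilon)$ and $c$ is absolute.*

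Compared to [KSG08], the last result has neither the factor $1-1/e$ nor a density assumption on the candidates.

## 5 Discussion

Our results determine what is possible in polynomial time. The constants are far too large for the algorithms to compete with the greedy method in practice.

Several questions remain. We do not treat noiseless entropy maximization. For the squared exponential kernel, the running time is polynomial only when the noise is bounded away from zero, and Propositions 4.4 and 4.5 are not proven. Proposition 4.4 approximates the variance removed, which is weaker than approximating the remaining variance when the latter is small. Finally, the error in Proposition 4.5 is additive.

## Appendix A. Proofs of the main results

**Proof of Theorem 3.1.** The taper below is used only in the analysis. Comparing tapered and untapered spectral densities goes back at least to [FGN06], and conjugating by exponentials is in the spirit of [CT73].

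*Step 1: A taper.* Let $\rho$ be smooth, even and supported in $(-1/2,1/2)^d$, with $\int\rho^2=1$. Then $T=\rho*\rho$ satisfies $T(0)=1$ and vanishes for $\|x\|_\infty\ge1$. Moreover, $T(x)=\int e^{i\langle\omega,x\rangle}\pi(\omega)d\omega$ for a rapidly decreasing probability density $\pi$. Set
$$\pi_r(\omega)=r^d\pi(r\omega),\qquad z_\omega=(e^{i\langle\omega,x_v\rangle})_v,\qquad D_\omega=\operatorname{diag}(z_\omega).$$
For a matrix $P$ indexed by candidates, define
$$\widetilde P=\int D_\omega PD_\omega^*\,\pi_r(\omega)\,d\omega,\qquad\text{so that}\qquad\widetilde P_{vv'}=P_{vv'}\,T\big((x_v-x_{v'})/r\big).\tag{A.1}$$
This operation preserves positive semidefiniteness, and $\widetilde P_A$ is block diagonal with respect to the partition.

*Step 2: Proof of (i).* We have $K=\int z_\omega z_\omega^*s(\omega)d\omega$, and $\widetilde K$ has the same form with $s*\pi_r$ in place of $s$. Since $\|(z_\omega z_\omega^*)_S\|_*=|S|$ for every $S\subset V$,
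$$\|K_S-\widetilde K_S\|_*\le|S|\,\|s-s*\pi_r\|_{L^1}.$$
Apply Lemma C.2 with $S=A$ and with each $S=A_i$. As $\log\det(I+\sigma^{-2}\widetilde K_A)$ is additive over the groups, the upper bound follows with $\beta(r)=2\|s-s*\pi_r\|_{L^1}$. This tends to zero because $\pi_r$ is an approximate identity. The lower bound is Fischer's inequality.

*Step 3: Proof of (ii).* Let $\Theta(\omega)=(1+\|\omega\|)^{2p}$. The function $(1+\|\cdot\|^2)^{1/2}$ is $1$-Lipschitz and at least one. Hence $\Theta(\omega)^{-1}\le s(\omega'-\omega)/s(\omega')\le\Theta(\omega)$. Since $D_\omega KD_\omega^*=\int z_{\omega'}z_{\omega'}^*s(\omega'-\omega)d\omega'$, the matrix $P=N$ satisfies
$$\Theta(\omega)^{-1}P\preceq D_\omega PD_\omega^*\preceq\Theta(\omega)P\qquad\text{for all }\omega.\tag{A.2}$$
As $D_\omega$ is diagonal and unitary, (A.2) is inherited by inverses and principal submatrices. It therefore also holds for Schur complements, which are inverses of principal submatrices of the inverse.

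Put $\bar\Theta=\int\Theta\pi_r$. Integrating (A.2) and using Jensen's inequality gives $\bar\Theta^{-1}P_S\preceq\widetilde P_S\preceq\bar\Theta P_S$ for every index set $S$. Taking $S=A$ and then $S=A_i$ compares both $P_A$ and $\widehat P_A$ with $\widetilde P_A$. The claim follows with $\lambda(r)=\bar\Theta^2$, which tends to one by dominated convergence. ∎

**Proposition A.1** (Technical bound for the banded search). *Let $J(\emptyset)=0$ and $L,\delta>0$. Assume that for all $A\subset V$, $v\in A$ and $v'\notin A$:*

- *(J1) $J(A)-J(A-v)\le L$;*
- *(J2) $J(A)-J(A-v+v')\le\delta$ if $\|x_v-x_{v'}\|_\infty\le\eta$;*
- *(J3) $J(A)-J(A-v)\le\delta$ if $A-v$ contains $b$ candidates within $\|\cdot\|_\infty$-distance $\eta$ of $x_v$;*
- *(J4) $|J(A)-\sum_iJ(A_i)|\le\delta|A|$ for every $r$-separated partition of $A$.*

*If $q\ge dL/\delta$, the banded search returns a set of size at most $m$ and value at least $J^*-4\delta m$.*

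*Proof.* Let $O$ be optimal. While some cube of side $\eta$ contains more than $b$ elements of $O$, delete one of them. Then replace every remaining element that was discarded in the thinning by an unused kept candidate from the same cube. Each element is deleted or replaced at most once. By (J2) and (J3), the resulting set $O'$ has $J(O')\ge J^*-\delta m$.

For uniformly random $t$, a kept candidate lies outside $V^t$ with probability at most $d/q$. Thus $|O'\setminus V^t|\le dm/q$ for some $t$, and (J1) gives $J(O'\cap V^t)\ge J^*-2\delta m$. By (J4), the sum over boxes for $O'\cap V^t$ is at least $J^*-3\delta m$. The returned set has at least this sum, and a second application of (J4) finishes the proof. ∎

**Proof of Theorem 3.2.** It suffices to prove the claim with $4\varepsilon$ in place of $\varepsilon$, for $\varepsilon\le1/4$. Let $\delta=\varepsilon^2$. With $\varpi$ from Lemma C.1, choose the parameters such that
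$$\varpi(\eta)\le\delta\sigma_0/2,\qquad b=\lceil2/\delta\rceil,\qquad L=\log(1+\sigma_0^{-2}),\qquad q=2+\lceil dL/\delta\rceil,\tag{A.3}$$
and $\beta(r)\le\delta\sigma_0^2$. For $J=F$, Lemma C.1 gives (J1)–(J3), and Theorem 3.1(i) gives (J4). The banded search thus returns a set of value at least $F^*-4\varepsilon^2m$. By monotonicity, we may enlarge it to size $m$.

This proves the additive bound. It also proves the multiplicative bound when $F^*\ge\varepsilon m$. If $F^*<\varepsilon m$, the exchange search attains $(1-4\varepsilon)F^*$ by Lemma C.3. We run both searches and return the better set. ∎

## Appendix B. Proofs for the Examples

**Proof of Proposition 4.1.** Here $\varpi(\eta)\le\sqrt{2d}\,\eta$. Further, $\|s-s(\cdot-\omega)\|_{L^1}\le\|\nabla s\|_{L^1}\|\omega\|$, so $\beta(r)=O(1/r)$. Hence $1/\eta$, $b$, $q$ and $r$ can be bounded by powers of $2/(\varepsilon\sigma_0)$. The same then holds for the number of kept candidates in a box, whose subsets are enumerated. ∎

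**Proof of Proposition 4.2.** We write $\kappa$ as a function of the Euclidean distance. This function is strictly decreasing and does not depend on $d$.

*Step 1: A planar point set.* We follow the usual construction for unit disk graphs [CCJ90]. Independent set is NP-hard on planar graphs of maximum degree three [GJ77]. Such a graph can be drawn in polynomial time on an integer grid of polynomial size, with the edges as internally disjoint grid paths [Val81].

Scale the drawing by $10$ and place points at unit spacing along all paths, including the vertices. On the first segment of each path, replace the points at positions $4,5,6$ by four points that divide $[3,7]$ equally. Every edge is now subdivided an even number of times, and each pair of subdivisions raises the independence number by exactly one. So independent set is NP-hard on the subdivided graphs. Adjacent points have distance at most $1$, and non-adjacent points have distance at least $\sqrt2$.

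*Step 2: Proof of (i).* Let $n$ be the number of points and $u=\kappa(1/\tau)$. Choose $\tau$ such that
$$u\ge n^{-O(1)},\qquad\kappa(\sqrt2/\tau)\le u/(2n).$$
For the squared exponential kernel, take $1/\tau=\lceil\sqrt{\log(2n)}\rceil$. For the Matérn kernel, $\kappa(y)\asymp y^{\nu-1/2}e^{-y}$ as $y\to\infty$, and we take $1/\tau=\lceil C\log n\rceil$ with $C$ large.

For $|A|=m$, write $N_A=(1+\sigma^{-2})(I+E)$. The matrix $E$ has zero diagonal and off-diagonal entries $\gamma K_{vv'}$, where $\gamma=1/(1+\sigma^2)$. If $A$ is independent, then $\operatorname{tr}E^2\le\gamma^2u^2/4\le1/4$. As $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, we obtain $\log\det(I+E)\ge-\gamma^2u^2/4$. If $A$ contains an adjacent pair, Fischer's inequality gives
$$\log\det(I+E)\le\log(1-\gamma^2u^2)\le-\gamma^2u^2.$$
The gap is at least $n^{-O(1)}$, while $F^*\le n\log(1+\sigma^{-2})$. An algorithm with inverse polynomial accuracy would therefore find an independent set of size $m$ whenever one exists.

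*Step 3: Proof of (ii).* For some $\gamma'>0$, it is NP-hard to distinguish cubic graphs with an independent set of size $m$ from those with none larger than $(1-\gamma')m$ [CC06]. Let $x_v$ be the edge incidence vector of the vertex $v$. The squared distances are $4$ for adjacent vertices and $6$ otherwise. Thus
$$N=N^0+a_0\mathbf 1\mathbf 1^\top,\qquad N^0=a_1I+a_2\,\mathrm{Adj},$$
where $a_0=\sigma^{-2}\kappa(\sqrt6/\tau)$, $a_1=1+\sigma^{-2}-a_0$ and $a_2=\sigma^{-2}\kappa(2/\tau)-a_0>0$. Fix $\tau$ so small that $3a_2\le a_1-1$. Then $N^0\succeq I$, and for $|A|=m$,
$$0\le F(A)-\log\det N^0_A\le\log(1+a_0m).$$
In the first case, $F^*\ge m\log a_1$. In the second, a maximal matching within any $m$ vertices has at least $\gamma'm/2$ edges, because the unmatched vertices are independent. Fischer's inequality yields
$$F^*\le m\log a_1-\frac{\gamma'a_2^2}{2a_1^2}\,m+\log(1+a_0m).$$
For large $m$ the two cases differ by a constant factor. Bounded $m$ can be decided by enumeration. ∎

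**Proof of Proposition 4.3.** We prove the bound $(1-7\varepsilon)F^*$ for $\varepsilon\le1/7$. All constants depend only on $d$, $\nu$ and $\varepsilon$. The algorithm returns the best of the sets constructed below, so it does not need to know $F^*$.

*Step 1: Extreme regimes.* We use the following result of [Nik15]. Given a rational positive semidefinite matrix, a deterministic polynomial time algorithm finds an $m\times m$ principal minor within a factor $e^{O(m)}$ of the largest.

Round the entries of $N$ symmetrically to accuracy $1/(4n^2)$. As $N\succeq I$, this changes the logarithm of each principal minor by at most one. We obtain a set of value at least $F^*-c_0m$, for an absolute constant $c_0$. This settles the case $F^*\ge c_0m/\varepsilon$, and Lemma C.3 settles $F^*\le\varepsilon m$. From now on,
$$\varepsilon m\le F^*\le c_0m/\varepsilon.\tag{B.1}$$

*Step 2: A greedy prefix.* Let $B$ consist of the first $\lfloor\varepsilon m\rfloor$ greedy choices for $F$. Greedy increments decrease, so every $v\notin B$ has $F(v\mid B)\le F^*/(|B|+1)\le c_0/\varepsilon^2$. Hence
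$$\sigma^{-2}k_B(x_v,x_v)\le C_0:=\exp(c_0/\varepsilon^2),\qquad v\notin B.\tag{B.2}$$
Order an optimal set greedily, and let $O'$ consist of its first $m-|B|$ elements. Then $F(O')\ge(1-\varepsilon)F^*$. Put $S=B\cup O'$ and $O=O'\setminus B$, so that $|S|\le m$.

Let $1\le\Lambda\le\Lambda'$ be constants chosen below, and set
$$h=\Lambda\sigma^{1/\nu},\qquad a=(\Lambda'\sigma^{1/\nu})^{-1}.$$
If $a<1$, then $\sigma>\Lambda'^{-\nu}$ and Theorem 3.2 applies. We may thus assume $a\ge1$, and so $h\le1$.

The density $s_a(\omega)=c_\nu(a^2+\|\omega\|^2)^{-p}$ belongs to the kernel $a^{-2\nu}\kappa(a\,\cdot)$. Let $K^a$ and $F_a$ be the corresponding matrix and criterion, with noise variance $\sigma^2$. Then $F_a$ is the criterion of a Matérn kernel of unit variance, with lengthscale $1/a$ and the *constant* noise variance $\Lambda'^{-2\nu}$. By the mean value theorem,
$$0\le s(\omega)-s_a(\omega)\le Ca^2\|\omega\|^{-2p-2}.\tag{B.3}$$

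*Step 3: The set $S$ occupies few cubes.* Let $n_S$ be the number of grid cubes of side $h$ that meet $S$. Sorting the cubes by the parities of their indices, we find at least $2^{-d}n_S$ points of $S$ at mutual $\|\cdot\|_\infty$-distance at least $h$.

Let $x$ be one of them, and let $f$ be a fixed smooth bump, rescaled to be supported within distance $h$ of $x$, with $f(x)=1$. Its squared norm in the reproducing kernel Hilbert space $\mathbb H$ is a constant multiple of $\int|\hat f|^2/s$, which is at most $Ch^{-2\nu}$. For any coefficients $c_i$ attached to the other points $x_i$,
$$1=\Big\langle f,\,k(x,\cdot)-\sum_ic_ik(x_i,\cdot)\Big\rangle_{\mathbb H}.$$
By the Cauchy-Schwarz inequality, the variance of $W(x)$ given the observations at the other points is at least $ch^{2\nu}$. The chain rule and (B.1) yield
$$2^{-d}n_S\log(1+c\Lambda^{2\nu})\le F(S)\le c_0m/\varepsilon.\tag{B.4}$$

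*Step 4: The long-range part is nearly of low rank.* The matrix $K_S-K^a_S$ is the Gram matrix of the functions $e_v(\omega)=e^{i\langle\omega,x_v\rangle}$ in the real Hilbert space of all $g\in L^2(s-s_a)$ with $g(-\omega)=\overline{g(\omega)}$. Put $q_0=\lceil\nu\rceil+2$. Let $\mathcal U$ be the span of the functions
$$(i\omega)^\alpha e^{i\langle\omega,y\rangle}\mathbf 1\{\|\omega\|\le1/h\},\qquad|\alpha|<q_0,$$
where $y$ runs over the centers of the occupied cubes. Then $\dim\mathcal U\le Cn_S$. Taylor's theorem and (B.3) give, for $v\in S$,
$$\operatorname{dist}(e_v,\mathcal U)^2\le Ca^2\int\min\{1,(h\|\omega\|)^{2q_0}\}\|\omega\|^{-2p-2}d\omega\le C'a^2h^{2\nu+2}=C'\sigma^2\frac{\Lambda^{2\nu+2}}{\Lambda'^2}.$$
The integral converges because $q_0>\nu+1$.

Choose $\varrho>0$ with $\varrho\log(1+C_0/\varrho)\le\varepsilon^2$. By (B.4), we can then choose $\Lambda$ such that $\dim\mathcal U\le\varrho m$. Finally, choose $\Lambda'$ such that $C'\Lambda^{2\nu+2}/\Lambda'^2\le\varepsilon^2$. Projecting the $e_v$ onto $\mathcal U$ and its orthogonal complement, we obtain
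$$H:=\sigma^{-2}K_S=H_a+X+\Delta,\qquad H_a:=\sigma^{-2}K^a_S,$$
where $X,\Delta\succeq0$, $\operatorname{rank}X\le\varrho m$ and $\operatorname{tr}\Delta\le\varepsilon^2m$.

*Step 5: Comparison of the criteria.* For $Z\succeq0$ indexed by $S$, let $\Sigma(Z)$ be the Schur complement of the $B$-block in $I+Z$. It satisfies $\Sigma(Z)\succeq I$ and is increasing in $Z$. Also,
$$\log\det\Sigma(Z)=\log\det(I+Z)-\log\det(I+Z_B).$$
Adding $\Delta$ to $Z$ raises the first term on the right by at most $\operatorname{tr}\Delta$, by Lemma C.2, and does not lower the second. Hence
$$\log\det\Sigma(H)\le\log\det\Sigma(H_a+X)+\varepsilon^2m.$$
The matrix $\Sigma(Z)^{-1}$ is a block of $(I+Z)^{-1}$, and inversion preserves the rank of a difference. Therefore $\Sigma(H_a+X)-\Sigma(H_a)$ is positive semidefinite of rank at most $\varrho m$. By (B.2), its trace is at most $\operatorname{tr}(\Sigma(H)-I)\le C_0m$. Since $\Sigma(H_a)\succeq I$, the inequality of arithmetic and geometric means gives
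$$\log\det\Sigma(H_a+X)-\log\det\Sigma(H_a)\le\varrho m\log(1+C_0/\varrho)\le\varepsilon^2m.$$
Together, these bounds show that $F(O\mid B)\le F_a(O\mid B)+2\varepsilon^2m$. Monotonicity of Schur complements also gives $F(A\mid B)\ge F_a(A\mid B)$ for every $A\subset V\setminus B$.

*Step 6: Conclusion.* Run the banded search for $J=F_a(\cdot\mid B)$ on $V\setminus B$ with budget $m-|B|$, measuring distances in units of $1/a$. Use (A.3) with $\delta=\varepsilon^2$ and $\sigma_0=\Lambda'^{-\nu}$, and take $r$ with $\log\lambda(r)\le\delta$. Lemma C.1 gives (J1)–(J3). Theorem 3.1(ii), applied to the Schur complement, gives (J4). The output $A$ satisfies
$$F(B\cup A)\ge F(B)+F_a(O\mid B)-4\varepsilon^2m\ge F(S)-6\varepsilon^2m\ge(1-7\varepsilon)F^*,$$
where the last step uses (B.1). We enlarge $B\cup A$ to size $m$ if necessary. ∎

**Proof of Proposition 4.4.** Fix $\delta\le1/20$ and $q=\lceil6d/\delta\rceil$. We use the banded search without thinning and replace the exhaustive search by Step 3 below. With $\Gamma_{vj}=\sigma^{-1}\sqrt{w_j}\,k(x_v,u_j)$,
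$$R(A)=\operatorname{tr}\big(N_A^{-1}(\Gamma\Gamma^\top)_A\big)=\max_U\big\{2\operatorname{tr}(U^\top\Gamma)-\operatorname{tr}(U^\top NU)\big\},\tag{B.5}$$
where $U$ ranges over the matrices whose rows vanish outside $A$.

*Step 1: Shifting.* Let $\chi_0:\mathbb R^d\to[0,1]$ be smooth and $\mathbb Z^d$-periodic, with mean at least $1-3d/q$, and vanishing whenever some coordinate lies in $[0,2/q]$ modulo one. Denote its Fourier coefficients by $c_l$. For $y$ uniform on $[0,qr)^d$, put
$$\chi=\operatorname{diag}\big(\chi_0((x_v-y)/(qr))\big)_{v\in V}.$$
The diagonal of $\chi$ is supported in $V^t$, where $t_j\equiv\lceil y_j/r\rceil \pmod q$. With $\omega_l=2\pi l/(qr)$, Parseval's identity and (A.2) give
$$\mathbb E[\chi N\chi]=\sum_l|c_l|^2D_{\omega_l}ND_{\omega_l}^*\preceq\sum_l|c_l|^2\Theta(\omega_l)\,N.$$
As $r\to\infty$, the last sum tends to $\sum_l|c_l|^2\le1$. Fix $r$ such that the sum and $\lambda(r)$ are both at most $1+\delta$.

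Let $O$ be optimal and let $U$ be its maximizer in (B.5), so that $\operatorname{tr}(U^\top\Gamma)=\operatorname{tr}(U^\top NU)=R^*$. Inserting $\chi U$ into (B.5) yields
$$\mathbb E\,R(O\cap V^t)\ge\big(2(1-3d/q)-1-\delta\big)R^*\ge(1-2\delta)R^*.$$
Hence $R(O\cap V^t)\ge(1-2\delta)R^*$ for some $t$.

*Step 2: Banding.* For $A\subset V^t$, replacing $N_A$ by $\widehat N_A$ in the trace formula (B.5) gives $\sum_{\text{boxes}}R(A\cap\text{box})$. By Theorem 3.1(ii), this sum and $R(A)$ agree within a factor $1+\delta$.

*Step 3: One box.* We show that, for each budget $j$, the optimum within a box can be found up to a factor $1+20\delta$. If the box has at most $j$ candidates, we take all of them.

Cover the box by a bounded number of small cubes. By Lemma C.1, once a bounded number of points in a cube have been selected, every further point in it adds at most $\delta^2/2$ to $F$. So there is a constant $j_0$ such that, for $j>j_0$, any $j$ points in a box have $F\le\delta^2j$. For $j\le j_0$, we enumerate all subsets of size at most $j$.

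For $j>j_0$, let $B$ consist of the first $\lfloor\delta j\rfloor$ greedy choices for $F$ in the box. Every other candidate in the box has $F(v\mid B)\le\delta^2j/(|B|+1)\le\delta$. In the notation of (C.1), put
$$\phi_v'=M_B^{-1/2}\phi_v,\qquad Q'=M_B^{-1/2}QM_B^{-1/2}.$$
Then $\|\phi'_v\|^2\le e^\delta-1\le2\delta$. Moreover, $R(B\cup A)=R(B)+R'(A)$ for $A$ disjoint from $B$, where $R'$ is the criterion formed from $\phi'$ and $Q'$.

Apply Lemma C.4 to $R'$ with $\mu=2\delta$ and size $j-|B|$, noting that $j\le(1+\mu)(j-|B|)$. The output $A$ satisfies, for every set $O$ of at most $j$ candidates in the box,
$$R(O)\le R(B)+R'(O\setminus B)\le(1+20\delta)R(B\cup A).$$

*Step 4: Conclusion.* Dynamic programming over the boxes returns a set of value at least $(1-2\delta)(1+\delta)^{-2}(1+20\delta)^{-1}R^*$. It remains to take $\delta$ small. ∎

**Proof of Proposition 4.5.** Use (A.3) with $\delta=\varepsilon/4$, and take $r$ with $2\log\lambda(r)\le\delta$. For $v\in A$,
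$$\mathrm{MI}(A)-\mathrm{MI}(A-v)=F(v\mid A-v)-F(v\mid V\setminus A)\le F(v\mid A-v).$$
So (J1) and (J3) follow from Lemma C.1. A swap in $A$ is also a swap in $V\setminus A$. It changes each of $F(A)$ and $F(V\setminus A)$ by at most $\varpi(\eta)/\sigma\le\delta/2$, which gives (J2). By Jacobi's identity for complementary minors,
$$\mathrm{MI}(A)=\log\det N_A+\log\det(N^{-1})_A.$$
Applying Theorem 3.1(ii) to $N$ and $N^{-1}$ gives (J4), and Proposition A.1 finishes the proof. ∎

## Appendix C. Auxiliary results

We work in the finite dimensional subspace of $\mathbb H$ spanned by the kernel functions at the candidates and targets. Put $\phi_v=k(x_v,\cdot)/\sigma$, $M_A=I+\sum_{v\in A}\phi_v\phi_v^\top$ and $Q=\sum_jw_j\,k(u_j,\cdot)k(u_j,\cdot)^\top$. The determinant and Woodbury identities give, for $v\notin A$,
$$F(A)=\log\det M_A,\qquad F(v\mid A)=\log(1+\phi_v^\top M_A^{-1}\phi_v),\qquad R(A)=\operatorname{tr}Q(I-M_A^{-1}).\tag{C.1}$$
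Here $\phi_v^\top M_A^{-1}\phi_v=\sigma^{-2}k_A(x_v,x_v)$. In particular, $F$ and $R$ are monotone, and $F(v\mid A)$ decreases in $A$.

**Lemma C.1** (Increments). *Let $\varpi(\eta)=\sup_{\|x\|_\infty\le\eta}(2-2\kappa(x))^{1/2}$, which tends to zero with $\eta$. For $S\subset V$ and $v,v'\notin S$:*

*(i) $0\le F(v\mid S)\le\log(1+\sigma^{-2})$;*

*(ii) $|F(v\mid S)-F(v'\mid S)|\le\varpi(\eta)/\sigma$ if $\|x_v-x_{v'}\|_\infty\le\eta$;*

*(iii) $F(v\mid S)\le\varpi(\eta)^2/\sigma^2+1/b$ if $S$ contains $b$ candidates within $\|\cdot\|_\infty$-distance $\eta$ of $x_v$.*

*Proof.* Part (i) follows from $M_S\succeq I$. For (ii), the map $y\mapsto\log(1+y^2)$ is $1$-Lipschitz, and $\|M_S^{-1/2}(\phi_v-\phi_{v'})\|\le\varpi(\eta)/\sigma$. For (iii), predict $W(x_v)$ by the average of the $b$ nearby observations. The mean squared error is at most $\varpi(\eta)^2+\sigma^2/b$, and it bounds $k_S(x_v,x_v)$. ∎

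**Lemma C.2** (Perturbation of the log-determinant). *For $P,P'\succeq0$,*
$$|\log\det(I+P)-\log\det(I+P')|\le\|P-P'\|_*.$$

*Proof.* Along the segment $P_y=P+y(P'-P)$, the derivative is $\operatorname{tr}\big((I+P_y)^{-1}(P'-P)\big)$, and $\|(I+P_y)^{-1}\|_{\mathrm{op}}\le1$. ∎

The last two lemmas are regularized versions of the local search analysis in [MSTX19].

**Lemma C.3** (Exchange search for the information gain). *For $\varepsilon\le1/4$, the exchange search for $F$ stops after $O(\varepsilon^{-1}m\log(2m))$ swaps. If $F^*\le\varepsilon m$, its output satisfies $F(A)\ge(1-4\varepsilon)F^*$.*

*Proof.* Every nonempty set has value at least $\log(1+\sigma^{-2})\ge F^*/m$, which bounds the number of swaps.

At termination, put $M=M_A$, $g=F(A)/m\le\varepsilon$ and $\ell_v=\phi_v^\top M^{-1}\phi_v$. Let $a\in A$ minimize $\ell_a$, and put $\theta=\ell_a$. Since $\sum_{v\in A}\ell_v=\operatorname{tr}(I-M^{-1})\le F(A)$, we have $\theta\le g$.

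Swapping $a$ for $o\notin A$ multiplies $\det M$ by $(1-\theta)(1+\ell_o)+(\phi_a^\top M^{-1}\phi_o)^2$. The stopping rule thus implies $(1-\theta)(1+\ell_o)\le e^{\varepsilon g}$, and so
$$\ell_o\le\theta+\frac{e^{\varepsilon g}-1+\theta^2}{1-\theta}\le\theta+4\varepsilon g.$$
For an optimal set $O$ of size $m$, concavity of $\log\det$ yields
$$F(O)-F(A)\le\operatorname{tr}M^{-1}(M_O-M)=\sum_{v\in O\setminus A}\ell_v-\sum_{v\in A\setminus O}\ell_v\le4\varepsilon F(A).\qquad∎$$

**Lemma C.4** (Exchange search for variance reduction). *Let $R$ be given by (C.1), for any $Q\succeq0$ and any vectors with $\|\phi_v\|^2\le\mu\le1/10$. Run the exchange search with size $j$ and tolerance $\mu$, starting from a set that contains the best singleton. It stops after $O(\mu^{-1}j\log(2j))$ swaps, and its output satisfies $R(O)\le(1+10\mu)R(A)$ whenever $|O|\le(1+\mu)j$.*

*Proof.* For a set $A$, put $M=M_A$ and $\psi_v=\|Q^{1/2}M^{-1}\phi_v\|^2$. Concavity of $M\mapsto-\operatorname{tr}QM^{-1}$ gives
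$$R(O)-R(A)\le\sum_{v\in O\setminus A}\psi_v-\sum_{v\in A\setminus O}\psi_v.\tag{C.2}$$
For $A=\emptyset$, this shows that $R(O)\le|O|(1+\mu)\max_vR(\{v\})$, which bounds the number of swaps.

At termination, let $g=R(A)/j$. Let $a\in A$ minimize $\psi_a$, and put $\theta=\psi_a$. Since $\sum_{v\in A}\psi_v=\operatorname{tr}Q(M^{-1}-M^{-2})\le R(A)$, we have $\theta\le g$.

Put $M'=M_{A-a}$. By the Sherman-Morrison formula, removing $a$ costs at most $\theta/(1-\mu)$. Adding $o\notin A$ afterwards gains at least $y^2/(1+\mu)$, where
$$y:=\|Q^{1/2}M'^{-1}\phi_o\|\ge\sqrt{\psi_o}-\frac{\mu}{1-\mu}\sqrt\theta.$$
The stopping rule gives
$$y^2\le(1+\mu)\Big(\frac\theta{1-\mu}+\mu g\Big)\le\theta+5\mu g.$$
Consequently, $\psi_o\le(y+\frac{10}9\mu\sqrt g)^2\le\theta+8\mu g$. Inserting this into (C.2) yields
$$R(O)-R(A)\le\theta(|O|-j)+8\mu g|O|\le10\mu R(A).\qquad∎$$
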